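\documentclass[amsmath,amssymb,aps,prl,twocolumn,10pt]{revtex4-2}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact Classification of Subsets of Mutually Unbiased Bases\\ in All Prime-Power Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subsets of a complete set of mutually unbiased bases (MUBs) need not be equivalent. Their classification has so far relied on matching upper bounds from a finite search with numerical lower bounds, which settles all subset sizes only in dimensions $d\le17$. Here we solve the problem for the standard complete set in every prime-power dimension $d$ and for every subset size $k$. Two subsets are equivalent exactly when their labels are related by an explicit group of semilinear M\"obius maps. This gives an exact formula for the number of classes, and an equivalence test that is polynomial in $k$ and $\log d$. We further show that the classification is robust and operational. Even with arbitrary quantum pre-processing and classical post-processing, the error in imitating one subset with another equals, up to a factor independent of $d$ and $k$, the fraction of labels that the best unitary symmetry leaves unmatched. In contrast, we prove that the two numerical criteria behind the existing tables cannot separate all classes.
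\end{abstract}

\maketitle

\textit{Introduction.---}
Mutually unbiased bases (MUBs) are the standard model of complementary measurements. They are used in state tomography, key distribution and entanglement detection~\cite{Ivanovic,WF,Durt}.

Two orthonormal bases of $\mathbb{C}^d$ are unbiased if all squared overlaps between them equal $1/d$. When $d$ is a prime power there is a standard complete set of $d+1$ MUBs~\cite{Ivanovic,WF}. Most protocols use only $k$ of these bases, and the choice matters. Two subsets are called equivalent if a unitary or antiunitary operator maps one onto the other, up to phases and reordering of vectors and bases. Inequivalent triples already occur for $d=5$~\cite{BWB}. Inequivalent subsets can differ in incompatibility~\cite{Designolle,Tendick}, entropic uncertainty~\cite{Serino}, random access coding~\cite{Aguilar}, entanglement detection~\cite{Hiesmayr} and state estimation~\cite{Yan}. Each such quantity gives a lower bound on the number $N_k$ of classes of $k$-element subsets.

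Song, Xu and Ren~\cite{Song} approached $N_k$ from above, using finitely many symmetries of the complete set. They obtained $N_k\le\binom{d+1}{k}/2d$ for prime $d$ and $1<k<d$, and computed sharper upper bounds for $d\le37$. These meet numerical lower bounds for $d\le17$, and for small $k$ in some larger dimensions. Three questions remained: (i) can an operator that does not preserve the complete set produce further equivalences; (ii) can inequivalent subsets be so close that no finite precision separates them; (iii) does any operational criterion give the exact classification?

In this work, we answer all three questions for every prime power $d$ and every $k$. We first determine the equivalence classes and count them. We then show that a single guessing game decides equivalence, with a gap that does not shrink with the dimension. Finally, we exhibit large families of classes on which the existing numerical criteria are exactly constant. The closest structural result is due to Calderbank, Cameron, Kantor and Seidel~\cite{CCKS,Kantor}: \emph{complete} sets of stabilizer MUBs are unitarily equivalent exactly when their symplectic spreads are equivalent (see also Refs.~\cite{Zhu,Seyfarth}). That theorem does not cover subsets. All proofs are given in the Supplemental Material (SM) below.

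\textit{Classification by M\"obius maps.---}
Let $d=p^n$ with $p$ prime, let $\omega=e^{2\pi i/p}$, and let $\tr:\F_d\to\F_p$ be the field trace. Put $\chi(t)=\omega^{2\tr t}$ for odd $p$ and $\chi(t)=(-1)^{\tr t}$ for $p=2$. The Weyl operators are $W_{(u,v)}=X_uZ_v$, where
\begin{equation}
X_u\ket{j}=\ket{j+u},\qquad Z_v\ket{j}=\chi(vj)\ket{j}.
\end{equation}
We label the bases by the projective line $\PP=\F_d\cup\{\infty\}$. The basis $M_x$ is the joint eigenbasis of the Weyl operators on the line $L_x=\{(u,xu):u\in\F_d\}$, with $L_\infty=\{(0,v):v\in\F_d\}$. Thus $M_\infty$ is the computational basis and $M_0$ is the Fourier basis. For odd $p$ and $x\ne\infty$, the vectors of $M_x$ are
\begin{equation}\label{eq:psi}
\ket{\psi_{a,x}}=\frac1{\sqrt d}\sum_{j\in\F_d}\omega^{\tr(xj^2-aj)}\ket{j},
\end{equation}
as in Ref.~\cite{Song}. The usual constructions of the complete set are equivalent to this one~\cite{GodsilRoy}. Equality of bases is always understood up to phases and order, and we identify a subset with its set of labels.

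Let $G_0=\mathrm{P\Sigma L}_2(d)$ be the group of maps
\begin{equation}\label{eq:mob}
x\mapsto\frac{\alpha x^\sigma+\beta}{\gamma x^\sigma+\delta},
\end{equation}
where $\sigma$ is an automorphism of $\F_d$ and $\alpha\delta-\beta\gamma$ is a nonzero square. It is well known that Clifford unitaries realize these maps~\cite{Kantor,Appleby}. Complex conjugation acts as $x\mapsto-x$, and together with $G_0$ it generates a group $G$. Set $\kappa=2$ if $d\equiv1\pmod4$ and $\kappa=1$ otherwise. If $\kappa=2$, then $G=G_0$. If $\kappa=1$, then $G=\mathrm{P\Gamma L}_2(d)$ consists of all maps~\eqref{eq:mob} with nonzero determinant.

\textit{\textbf{Theorem 1.} Let $d$ be a prime power, and let $x\mapsto x'$ be a bijection between subsets $S,T\subseteq\PP$. A unitary $U$ with $UM_x=M_{x'}$ for all $x\in S$ exists if and only if this bijection is the restriction of an element of $G_0$. Consequently, $S$ and $T$ are equivalent if and only if $T=gS$ for some $g\in G$.}

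The proof (Sec.~II of SM) first observes that two of the bases already force $U$ to be a Clifford unitary. For $n>1$ this is not enough, because most Clifford unitaries do not preserve the complete set. The second step extracts from $U$ a field automorphism and a square class, and these define the required M\"obius map. The same proof classifies the tensor-product MUBs used in composite dimensions.

For odd prime $d$, the operations of Ref.~\cite{Song} act on labels as $y\mapsto x-1/(4y)$ and $y\mapsto-y$. These maps generate $G$. Theorem~1 therefore shows that the search procedure of that work is exact in every such dimension.

\textit{Exact number of classes.---}
It remains to count the orbits of $G$. Let $\varphi$ be Euler's function. For each divisor $e$ of $n$, put $r=p^{n/e}$. A \emph{type} is a row of Table~\ref{tab:types} together with an allowed value of $o$. For each type and each $j\ge1$, put $s=\gcd(j,e)$ and
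\begin{equation}\label{eq:nu}
\nu_j=\begin{cases}r^s+1,&\text{if $o$ divides $j/s$},\\ b_s,&\text{otherwise}.\end{cases}
\end{equation}
Define $c_1,c_2,\dots$ recursively by $\sum_{\ell\mid j}\ell c_\ell=\nu_j$. Only finitely many of them are nonzero.

\begin{table}[t]
\caption{\label{tab:types}The types and their weights $w$ in Theorem~2.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & order $o$ & weight $w$ & $b_s$\\ \hline
identity & $1$ & $\kappa/(r^3-r)$ & --\\
unipotent & $p$ & $\kappa/r$ & $1$\\
split & $1<o\mid\frac{r-1}{\kappa}$ & $\kappa\varphi(o)/(2r-2)$ & $2$\\
nonsplit & $1<o\mid\frac{r+1}{\kappa}$ & $\kappa\varphi(o)/(2r+2)$ & $1+(-1)^s$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{\textbf{Theorem 2.} In every dimension $d=p^n$,
\begin{equation}\label{eq:count}
\sum_{k=0}^{d+1}N_kt^k=\frac1n\sum_{e\mid n}\varphi(e)\sum_{\rm types}w\prod_{\ell\ge1}(1+t^\ell)^{c_\ell}.
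\end{equation}
In particular, for prime $d$ and $1<k<d$,
\begin{align}
N_k={}&\frac{\kappa\binom{d+1}{k}}{d(d^2-1)}
+\sum_{1<o\mid\frac{d+1}{\kappa}}\frac{\kappa\varphi(o)}{2(d+1)}\binom{(d+1)/o}{k/o}\notag\\
&+\sum_{1<o\mid\frac{d-1}{\kappa}}\frac{\kappa\varphi(o)}{2(d-1)}\sum_{i=0}^2\binom2i\binom{(d-1)/o}{(k-i)/o},\label{eq:prime}
\end{align}
where binomial coefficients with a non-integer entry are zero.}

The orbit counts for the linear groups are known~\cite{Fripertinger,Bradley}, and we handle the field automorphisms by Shintani's method~\cite{Shintani} (Sec.~III of SM). What is new is that these numbers count the classes of MUB subsets exactly.

As an illustration, take $d=29$ and $k=6$, where the previous bounds were $67\le N_6\le68$. Equation~\eqref{eq:prime} gives $N_6=48.75+3+16.25=68$. Table~\ref{tab:values} lists further values. For fixed $k\ge5$ and large prime $d$, the first term dominates and $N_k\sim\kappa d^{k-3}/k!$. The bound $\binom{d+1}{k}/2d$ is thus too large by a factor of about $d^2/2\kappa$. Taking complements also gives $N_k=N_{d+1-k}$. For example, $N_{20}=N_4=4$ for $d=23$, where Ref.~\cite{Song} lists the upper bound~5.

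\begin{table}[t]
\caption{\label{tab:values}Exact values of $N_k$ from Theorem~2. The lower bounds of Ref.~\cite{Designolle} are in parentheses, where available.}
\begin{ruledtabular}
\begin{tabular}{c|ccccc}
$k\backslash d$ & 16 & 25 & 27 & 29 & 31\\ \hline
4 & 2 (1) & 6 (3) & 3 (2) & 6 (6) & 6 (6)\\
5 & 3 (1) & 14 (6) & 4 (2) & 19 (19) & 11 (11)\\
6 & 4 (1) & 32 (9) & 14 (6) & 68 (67) & 51 (50)\\
7 & 5 (1) & 68 (38) & 29 (9) & 194 (145) & 132 (92)\\
8 & 6 (2) & 142 & 72 & 531 & 415\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{A complete and robust operational criterion.---}
Let $S,T\subseteq\PP$ be nonempty, with $|T|=k$. A player owns a device that can measure one $d$-level system in any basis of $S$. A referee draws $x\in T$ and a vector of $M_x$, both uniformly, and sends the vector. The player applies any quantum instrument, loads its quantum output into the device, and keeps its classical output. The referee then reveals $x$. The player selects a basis of $S$, reads the outcome, and guesses which vector was sent.

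Let $P(T|S)$ be the optimal probability of success. The allowed strategies are the free operations of the resource theory of incompatibility of Buscemi, Chitambar and Zhou~\cite{BCZ}. They proved that the family of all such games, over all ensembles, characterizes convertibility. Here one game suffices, and its value is controlled by
\begin{equation}
\Delta=1-\frac1k\max_{g\in G_0}|gT\cap S|.
\end{equation}

\textit{\textbf{Theorem 3.} For every prime power $d=p^n$ and all nonempty $S,T\subseteq\PP$,
\begin{equation}\label{eq:game}
\frac{\Delta}{100}\le1-P(T|S)\le\Big(1-\frac1d\Big)\Delta .
\end{equation}
If $\Delta\le1/200$, then moreover
\begin{equation}\label{eq:sharp}
1-P(T|S)\ge\Big[1-\big(p^{-1/2}+7\sqrt\Delta\big)^2\Big]\Delta .
\end{equation}}

Hence $S$ can simulate $T$ by free operations exactly when $S$ contains an image of $T$ under $G_0$. Inequivalent subsets of equal size are therefore incomparable resources. Two subsets of equal size are equivalent if and only if $P(T|S)=1$ or $P(-T|S)=1$, which answers question (iii). In prime dimensions, the bounds~\eqref{eq:game} and~\eqref{eq:sharp} agree to leading order as $\Delta\to0$.

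The proof (Sec.~IV of SM) also answers question (ii). Theorem~1 remains true if, for each $x\in S$, the unitary only maps the vectors of $M_x$ to those of $M_{x'}$ with mean fidelity at least $0.99$. This threshold depends on neither $d$ nor $k$.

The main step shows that any matrix which nearly preserves $M_\infty$ and $M_0$ is close to a multiple of a Clifford unitary. When the correspondence between input and output vectors is known, Hofmann's bound~\cite{Hofmann} controls a process by two such fidelities. Here the correspondence is an arbitrary function. We show that it is nearly affine, by an argument in the spirit of linearity testing~\cite{BLR}.

\textit{Limits of the entropy and robustness criteria.---}
The lower bounds in Refs.~\cite{Designolle,Song} count the distinct values of two quantities. The first is the minimum $H(S)$, over all states, of the sum of the Shannon entropies of the $k$ measurements. The second is
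\begin{equation}
\lambda(S)=\max_{(a_x)}\Big\|\sum_{x\in S}\ket{\psi_{a_x,x}}\!\bra{\psi_{a_x,x}}\Big\|_\infty ,
\end{equation}
where the maximum is over all choices of one vector from each basis. It determines the bound on the noise robustness used in Ref.~\cite{Designolle}. Numerical precision was suggested in Ref.~\cite{Song} as the reason why such criteria miss classes. They also miss classes in exact arithmetic.

\textit{\textbf{Theorem 4.} (a) Let $d=p^n=r^2$ be odd and $3\le k\le r+1$. At least $\binom{r+1}{k}/(nr^3)$ classes of $k$-element subsets have the same values
\begin{equation}\label{eq:same}
H=\frac k2\log d,\qquad\lambda=1+\frac{k-1}{\sqrt d}.
\end{equation}
(b) For every prime $d\equiv1\pmod4$, at least $(d-5)/24$ classes of quadruples have $\lambda=1+3/\sqrt d$.}

For $k=(r+1)/2$, part (a) gives $2^{\sqrt d-O(\log d)}$ classes that neither criterion separates. Small examples exist too (Sec.~V of SM). For $d=49$ and $\theta^6=-1$, the quadruples $\{\infty,0,\theta,2\theta\}$ and $\{\infty,0,\theta,3\theta\}$ are inequivalent and have equal $H$ and equal $\lambda$. For $d=37$, the quadruples $\{\infty,0,1,4\}$ and $\{\infty,0,1,11\}$ are inequivalent and have equal $\lambda$.

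\textit{Resource analysis.---}
Theorem~1 decides equivalence without any optimization or enumeration of an orbit. All subsets of a given size $k\le2$ are equivalent. For $k\ge3$, fix three points of $S$. A map of the form~\eqref{eq:mob} is determined by $\sigma$ and by the images of these points. There are thus fewer than $nk^3$ candidates that send the three points into $T$. For each we test the determinant and the remaining points. This takes $O(nk^4)$ field operations and look-ups, which is polynomial in $k$ and $\log d$. By comparison, the search of Ref.~\cite{Song} lists a whole class, which can contain of order $d^3$ subsets.

\textit{Conclusions and Discussions.---}
We have classified and counted the subsets of the standard complete set of MUBs in every prime-power dimension. The classes remain distinct under a constant amount of error and under all free operations of the resource theory of incompatibility. A single guessing game separates them, whereas $H$ and $\lambda$ do not. We have not optimized the constant $1/100$. We also leave open whether the entropy criterion is complete in prime dimensions, and whether the exact noise robustness, as opposed to its bound in terms of $\lambda$, separates these subsets.

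\onecolumngrid
\bigskip
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{I. Standard facts}

The commutation phase of two Weyl operators is determined by the symplectic form $[(u,v),(u',v')]=\tr(uv'-vu')$ on the $\F_p$-space $\F_d^2$. A \emph{Lagrangian} is an $\F_p$-subspace $L$ with $d$ elements on which this form vanishes. Each $L_x$ is a Lagrangian. The operators $W_z$ with $z\in L$ have a joint eigenbasis $M(L)$. They span the matrices that are diagonal in $M(L)$, and no other Weyl operator is diagonal in it. A unitary $C$ is \emph{Clifford} if it permutes the Weyl operators up to phases, $CW_zC^\dagger\propto W_{Rz}$. We use two standard facts~\cite{Bolt,CCKS,KG}.

\begin{itemize}
\item[(F1)] The maps $R$ that arise from Clifford unitaries are exactly the $\F_p$-linear maps preserving the form. Moreover, $CM(L)=M(RL)$.
\item[(F2)] The squared overlap of a vector of $M(L)$ with a vector of $M(L')$ is either $0$ or $|L\cap L'|/d$. In particular, it is at most $1/p$ when $L\ne L'$.
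\end{itemize}

\section*{II. Proof of Theorem 1}

\emph{Sufficiency.} Rescale the coefficients in Eq.~\eqref{eq:mob} so that $\alpha\delta-\beta\gamma=1$. The map $(u,v)\mapsto(\delta u^\sigma+\gamma v^\sigma,\ \beta u^\sigma+\alpha v^\sigma)$ preserves the form and acts on the lines $L_x$ by Eq.~\eqref{eq:mob}. By (F1), every element of $G_0$ is realized by a Clifford unitary.

\emph{Necessity.} The group $G_0$ is transitive on ordered pairs of distinct points, so the claim holds for $|S|\le2$. Let $|S|\ge3$. After multiplying $U$ on both sides by the Clifford unitaries just constructed, we may assume that $\infty,0\in S$, $\infty'=\infty$ and $0'=0$.

\emph{Step 1: $U$ is Clifford.} The operator $UX_uU^\dagger$ is diagonal in $M_0$, so it is a linear combination of the shifts $X_w$. It also permutes the rays of $M_\infty$, because $U$ and $X_u$ do. Applying it to $\ket0$ shows that only one coefficient is nonzero. Exchanging the two bases shows in the same way that $UZ_vU^\dagger$ is a multiple of some $Z_w$. Hence $U$ is Clifford, and its symplectic map has the form $(u,v)\mapsto(Au,Bv)$, where $A$ and $B$ are invertible $\F_p$-linear maps with
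\begin{equation}\label{eq:AB}
\tr\big((Au)(Bv)\big)=\tr(uv)\qquad\text{for all }u,v\in\F_d.
\end{equation}
This step amounts to the known description of the automorphisms of the Fourier matrix~\cite{Egan}.

\emph{Step 2: the field automorphism.} Let $m_x$ denote multiplication by $x$ on $\F_d$, and put $S^*=S\setminus\{0,\infty\}$. For $x\in S^*$, the line $L_x$ is mapped to $L_{x'}$, which means
\begin{equation}\label{eq:intertwine}
Bm_x=m_{x'}A .
\end{equation}
Fix $y\in S^*$. Eliminating $B$ gives
\[
A\,m_{x/y}\,A^{-1}=m_{x'/y'}\qquad(x\in S^*).
\]
The ratios $x/y$ generate a subring $E$ of $\F_d$, which is a field because it is finite. Conjugation by $A$ respects sums and products. It therefore sends each $m_t$ with $t\in E$ to another multiplication operator, and so defines a field embedding $E\to\F_d$. Every such embedding is the restriction of an automorphism $\sigma$ of $\F_d$. Hence
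\[
x'=c\,x^\sigma\quad\text{for all }x\in S,\qquad c=y'/y^\sigma .
\]

\emph{Step 3: $c$ is a square.} For $p=2$ every element is a square, so let $p$ be odd. Take determinants over $\F_p$. Equation~\eqref{eq:AB} gives $\det A\det B=1$, since the trace form is nondegenerate. The determinant of $m_t$ is the norm $t^{(d-1)/(p-1)}$. Equation~\eqref{eq:intertwine} with $x=y$ now gives
\[
(y/y')^{(d-1)/(p-1)}=(\det A)^2 .
\]
Raising this to the power $(p-1)/2$ yields $(y/y')^{(d-1)/2}=1$, so $y/y'$ is a square. The ratio $y^\sigma/y=y^{p^i-1}$ is also a square. Thus $c$ is a square, and $x\mapsto cx^\sigma$ belongs to $G_0$.

\emph{Antiunitary operators.} Complex conjugation sends $W_{(u,v)}$ to $W_{(u,-v)}$, and hence $M_x$ to $M_{-x}$. Every antiunitary is a unitary times complex conjugation. Since $x\mapsto-x$ normalizes $G_0$, the second statement of the theorem follows. \hfill$\square$

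\emph{Composite dimensions.} Let $d=d_1\cdots d_l$ be the factorization into powers of distinct primes. The product bases $M_{x_1}\otimes\cdots\otimes M_{x_l}$ are mutually unbiased when their labels differ in every coordinate. Two such sets are equivalent if and only if their labels are related by an element of $G_0(d_1)\times\cdots\times G_0(d_l)$, possibly combined with a change of sign in all coordinates. Indeed, two of the bases can be normalized in each factor separately, and Step~1 holds for the Weyl operators of any finite abelian group. The resulting automorphism of $\bigoplus_i\F_{d_i}^2$ preserves each summand, because their orders are coprime, and it preserves the form on each. Steps~2 and~3 then apply to each summand.

\section*{III. Proof of Theorem 2}

By Theorem~1 and Burnside's lemma, $\sum_kN_kt^k$ is the average over $g\in G$ of $\prod_\ell(1+t^\ell)^{c_\ell(g)}$. Here $c_\ell(g)$ is the number of $\ell$-cycles of $g$ on $\PP$. These numbers are determined by the fixed points of the powers of $g$, since $g^j$ has $\sum_{\ell\mid j}\ell c_\ell(g)$ fixed points.

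\emph{Step 1: cosets.} Write $\Gamma_r=\mathrm{PSL}_2(r)$ if $\kappa=2$ and $\Gamma_r=\mathrm{PGL}_2(r)$ if $\kappa=1$. The quotient $G/\Gamma_d$ is cyclic of order $n$. For each $e\mid n$ it has $\varphi(e)$ elements of order $e$. One of them is the coset $\Gamma_dF$, where $F(z)=z^r$ and $r=p^{n/e}$. The others are its images under power maps $g\mapsto g^i$ with $i$ coprime to $|G|$. These maps are bijections that preserve cycle types. It therefore suffices to find the distribution of cycle types in $\Gamma_dF$.

\emph{Step 2: descent to $\F_r$.} We follow Shintani~\cite{Shintani}. Let $F$ act on the algebraic closure $\overline{\F}_p$, on its projective line, and entrywise on matrices. Lang's theorem~\cite{Lang} states that, for each $i\ge1$, the maps $a\mapsto a^{-1}F^i(a)$ and $a\mapsto F^i(a)a^{-1}$ are surjective on $\mathrm{GL}_2(\overline{\F}_p)$. For $a$ in this group, put
\[
g=a^{-1}F(a),\qquad h=F^e(a)a^{-1}.
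\]
The equations $F^e(g)=g$ and $F(h)=h$ are rearrangements of each other. Let $\mathcal A$ be the set of all $a$ that satisfy them. The map $a\mapsto g$ sends $\mathcal A$ onto $\mathrm{GL}_2(d)$, and its fibers are cosets of $\mathrm{GL}_2(r)$. The map $a\mapsto h$ sends $\mathcal A$ onto $\mathrm{GL}_2(r)$, and its fibers are cosets of $\mathrm{GL}_2(d)$. So $\mathcal A$ is finite, and a uniformly random $a\in\mathcal A$ makes both $g$ and $h$ uniform.

For odd $p$ we have $\det g=(\det a)^{r-1}$ and $\det h=(\det a)^{d-1}$. Hence $(\det g)^{(d-1)/2}=(\det h)^{(r-1)/2}$. Thus $\det g$ is a square in $\F_d$ exactly when $\det h$ is a square in $\F_r$. In all cases, conditioning on $g\in\Gamma_d$ makes $h$ uniform in $\Gamma_r$.

Finally, $a\circ(gF)=F\circ a$ on the projective line, and $a$ maps $\PP$ bijectively onto
\[
\Omega_h=\{z:F^ez=hz\}.
\]
The cycle type of $gF$ on $\PP$ is therefore that of $F$ on $\Omega_h$.

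\emph{Step 3: the types.} We use the classical partition of $\Gamma_r$~\cite{Huppert}. This group has order $(r^3-r)/\kappa$, and each nonidentity element is of exactly one of the following kinds.
\begin{itemize}
\item It is one of $r^2-1$ unipotent elements. These have order $p$ and one fixed point, which is defined over $\F_r$.
\item It lies in exactly one of $r(r+1)/2$ cyclic subgroups of order $(r-1)/\kappa$. It has two fixed points, both defined over $\F_r$.
\item It lies in exactly one of $r(r-1)/2$ cyclic subgroups of order $(r+1)/\kappa$. It has two fixed points, which $F$ exchanges.
\end{itemize}
So $w$ in Table~\ref{tab:types} is the proportion of elements of the given kind and order $o$, and $b_s$ is the number of fixed points of $h$ that are also fixed by $F^s$.

\emph{Step 4: fixed points.} We count the points $z$ with $F^ez=hz$ and $F^jz=z$. Put $s=\gcd(j,e)$, and note that $F$ commutes with $h$. Every solution satisfies $h^{j/s}z=F^{ej/s}z=z$.

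Suppose that $o\nmid j/s$. Then $h^{j/s}$ is not the identity, so it has the same fixed points as $h$. The two equations reduce to $hz=z$ and $F^sz=z$, which have $b_s$ solutions.

Suppose that $o\mid j/s$, and write $s=ue+vj$ with integers $u,v$. The two equations imply $F^sz=h^uz$. Conversely, this equation gives $F^jz=h^{uj/s}z=z$ and $F^ez=h^{1-vj/s}z=hz$. By Lang's theorem, $h^u=F^s(a')a'^{-1}$ for some $a'$. The solutions then form the image under $a'$ of the projective line over $\F_{r^s}$, so there are $r^s+1$ of them.

This proves that $\nu_j$ in Eq.~\eqref{eq:nu} counts the fixed points of $(gF)^j$, and Eq.~\eqref{eq:count} follows. For $n=1$, the four rows of Table~\ref{tab:types} contribute the polynomials
\[
(1+t)^{d+1},\qquad(1+t)(1+t^d),\qquad(1+t)^2(1+t^o)^{(d-1)/o},\qquad(1+t^o)^{(d+1)/o}.
\]
Their coefficients give Eq.~\eqref{eq:prime}. For fixed $k$, the two sums in that equation are $O(d^{\lfloor k/2\rfloor-1})$, which gives the asymptotic form stated for $k\ge5$. \hfill$\square$

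\section*{IV. Proof of Theorem 3}

In this section matrices carry the Hilbert--Schmidt inner product and norm. Functions on $\F_d$ carry the inner product $\langle y,g\rangle=d^{-1}\sum_b\overline{y(b)}g(b)$. For nonzero vectors, put $\angle(u,v)=\arccos\big(|\langle u,v\rangle|/\|u\|\|v\|\big)$. This angle satisfies the triangle inequality. We write the Fourier basis as $\ket{\tilde b}=d^{-1/2}\sum_j\chi(bj)\ket j$.

\textit{\textbf{Lemma.} Let $K$ be a $d\times d$ matrix with $\|K\|=1$, let $f_1,f_2:\F_d\to\F_d$ be arbitrary functions, and let $0\le\epsilon\le1/100$. Suppose that
\[
\sum_a\big|\bra aK\ket{f_1(a)}\big|^2\ge1-\epsilon,\qquad
\sum_b\big|\bra{\tilde b}K\ket{\widetilde{f_2(b)}}\big|^2\ge1-\epsilon .
\]
Then there is a Clifford unitary $C$ with
\begin{equation}\label{eq:angle}
\angle(K,C)\le\arcsin(5.5\sqrt\epsilon)+\arcsin\sqrt\epsilon .
\end{equation}}

\emph{Proof. Step 1: a large set of good labels.} The matrices $E_a=\ket a\!\bra{f_1(a)}$ are orthonormal, and so are the matrices $F_b=\ket{\tilde b}\!\bra{\widetilde{f_2(b)}}$. Their inner products are
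\[
\langle E_a,F_b\rangle=\frac1d\,g_a(b),\qquad g_a(b)=\chi\big(ab-f_1(a)f_2(b)\big).
\]
Let $Y$ be the normalized projection of $K$ onto the span of the $F_b$. Then $\angle(K,Y)\le\arcsin\sqrt\epsilon$. The matrix $K$ is also within this angle of the span of the $E_a$. Hence
\[
\sum_a|\langle E_a,Y\rangle|^2\ge\cos^2(2\arcsin\sqrt\epsilon)\ge1-4\epsilon .
\]
Write $Y=d^{-1/2}\sum_b\overline{y(b)}F_b$, so that $\|y\|=1$, and put $\alpha_a=\angle(y,g_a)$. Then $|\langle E_a,Y\rangle|^2=d^{-1}\cos^2\alpha_a$, and so $d^{-1}\sum_a\sin^2\alpha_a\le4\epsilon$.

Let $J=\{a:\alpha_a<\pi/8\}$. For every $a$ we have $1-\mathbf 1_J(a)\cos^2\alpha_a\le\sin^2\alpha_a/\sin^2(\pi/8)$. Since $4/\sin^2(\pi/8)<27.4$, averaging over $a$ gives
\begin{equation}\label{eq:J}
\frac{|J|}{d}\ \ge\ \sum_{a\in J}|\langle E_a,Y\rangle|^2\ \ge\ 1-27.4\,\epsilon\ >\ \frac23 .
\end{equation}

\emph{Step 2: $f_1$ is affine on $J$.} We claim that for $a_1,\dots,a_4\in J$,
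\begin{equation}\label{eq:freiman}
f_1(a_1)-f_1(a_2)=f_1(a_3)-f_1(a_4)\quad\Longrightarrow\quad a_1-a_2=a_3-a_4 .
\end{equation}
The $g_a$ have modulus one, so $\angle(g_{a_1}\overline{g_{a_2}},1)=\angle(g_{a_1},g_{a_2})<\pi/4$. The same holds for $g_{a_3}\overline{g_{a_4}}$. These two functions are therefore not orthogonal. Under the hypothesis of~\eqref{eq:freiman}, their inner product is $d^{-1}\sum_b\chi\big((a_3-a_4-a_1+a_2)b\big)$. This vanishes unless $a_1-a_2=a_3-a_4$, which proves the claim.

Taking $a_3=a_4$ shows that $f_1$ is injective on $J$. The set $D=f_1(J)$ thus has more than $2d/3$ elements, and any three translates of $D$ intersect. By~\eqref{eq:freiman}, the rule
\[
\Phi\big(f_1(a)-f_1(a')\big)=a-a'\qquad(a,a'\in J)
\]
defines a map $\Phi$ on all of $\F_d$. For any $u,v$ there is a $t$ with $t,\ t+u,\ t+u+v\in D$, and hence $\Phi(u+v)=\Phi(u)+\Phi(v)$. It follows that $a=\Phi(f_1(a))+a_0$ on $J$ for a constant $a_0$. The image of $\Phi$ is a subgroup with at least $|J|>d/2$ elements, so $\Phi$ is bijective.

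Define the unitary $C_1$ by $C_1\ket j=\ket{\Phi(j)+a_0}$. It permutes the rays of both $M_\infty$ and $M_0$, so it is Clifford by Step~1 of Sec.~II. For $a\in J$ it satisfies $C_1\ket{f_1(a)}=\ket a$.

\emph{Step 3: the remaining phases.} Put $Y'=YC_1^\dagger$. Since $C_1$ permutes the Fourier rays,
\[
Y'=d^{-1/2}\sum_bz_b\ket{\tilde b}\!\bra{\widetilde{f_3(b)}}
\]
for some function $f_3$, with $|z_b|=|y(b)|$. The matrices $Z_c/\sqrt d$ form an orthonormal basis of the diagonal matrices, and $Z_c\ket{\tilde b}=\ket{\widetilde{b+c}}$. The coefficients of $Y'$ along them are
\[
\rho_c=\big\langle Z_c/\sqrt d,\,Y'\big\rangle=\frac1d\sum_{b:\ b-f_3(b)=c}z_b .
\]
The Cauchy--Schwarz inequality gives $\sum_c|\rho_c|\le1$. For $a\in J$ we have $\bra aY'\ket a=\langle E_a,Y\rangle$, so Eq.~\eqref{eq:J} gives
\[
\sum_c|\rho_c|^2=\sum_a|\bra aY'\ket a|^2\ge1-27.4\,\epsilon .
\]
Let $\xi=|\rho_c|$ be the largest modulus. Then $\xi\ge\sum_{c'}|\rho_{c'}|^2>1/2$ and $\sum_{c'}|\rho_{c'}|^2\le\xi^2+(1-\xi)^2$. Therefore $2\xi(1-\xi)\le27.4\,\epsilon<5/18$, which forces $\xi>5/6$. Consequently,
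\[
1-\xi^2=\frac{1+\xi}{2\xi}\cdot2\xi(1-\xi)\le1.1\times27.4\,\epsilon\le(5.5)^2\epsilon .
\]
The Clifford unitary $C=Z_cC_1$ thus satisfies $\angle(Y,C)=\arccos\xi\le\arcsin(5.5\sqrt\epsilon)$. Adding $\angle(K,Y)$ proves Eq.~\eqref{eq:angle}. \hfill$\square$

\medskip
We now prove the theorem. Put $m=\max_{g\in G_0}|gT\cap S|=k(1-\Delta)$, and note that $m\ge1$.

\emph{Upper bound on the error.} The player applies a Clifford unitary that realizes an optimal $g$. This succeeds with certainty for $m$ labels. For the others the player guesses at random. The error is $(1-1/d)\Delta$.

\emph{Reduction to one matrix.} Refining the instrument cannot decrease the success probability, and by convexity the classical choices may be taken deterministic. We may therefore assume that each classical output $\mu$ has a single Kraus operator $K_\mu\ne0$, with $\sum_\mu\|K_\mu\|^2=d$. Given $\mu$ and $x$, the player measures some basis $x'\in S$ and turns the outcome $b$ into a guess $f_x(b)$. Both $x'$ and $f_x$ may depend on $\mu$.

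Fix $\mu$ and put $K=K_\mu/\|K_\mu\|$. Let $\Pi_x$ be the orthogonal projector, in the space of matrices, onto the span of the $d$ orthonormal matrices $\ket{\psi_{b,x'}}\!\bra{\psi_{f_x(b),x}}$. Define
\[
\epsilon_x=1-\|\Pi_xK\|^2,\qquad\bar\epsilon=\frac1k\sum_{x\in T}\epsilon_x .
\]
The error probability of the strategy is the average of $\bar\epsilon$ over $\mu$, with weights $\|K_\mu\|^2/d$. It suffices to bound $\bar\epsilon$ from below for each $\mu$. We use two observations.

(A) \emph{If two distinct labels $x_1,x_2\in T$ have $\epsilon_{x_1},\epsilon_{x_2}\le\epsilon\le1/100$, then some Clifford unitary $C$ satisfies Eq.~\eqref{eq:angle}.} Suppose first that $x_1'=x_2'$. The cross Gram matrix of the two spanning families is then diagonal, with entries of modulus $d^{-1/2}$. So $\angle(\Pi_{x_1}K,\Pi_{x_2}K)\ge\arccos d^{-1/2}\ge\pi/4$. This is impossible, because both projections lie within $\arcsin0.1$ of $K$. Hence $x_1'\ne x_2'$. Multiplying $K$ on both sides by Clifford unitaries moves both pairs of labels to $(\infty,0)$, and the Lemma applies.

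(B) \emph{For any Clifford unitary $C$, at most $m$ labels $x\in T$ satisfy $CM_x=M_{x'}$. Every other label has $\|\Pi_xC\|^2/d\le1/p$.} On the first set of labels, $x\mapsto x'$ is injective, and by Theorem~1 it is the restriction of an element of $G_0$. For the other labels, $\|\Pi_xC\|^2/d$ is a mean of squared overlaps between the distinct stabilizer bases $CM_x$ and $M_{x'}$, so (F2) applies.

\emph{Lower bound in Eq.~\eqref{eq:game}.} Call $x$ good if $\epsilon_x\le1/100$. If there are at least two good labels, take $C$ from (A) with $\epsilon=1/100$. For each good $x$,
\[
\angle(C,\Pi_xK)\le\arcsin0.55+2\arcsin0.1<0.583+0.201<\pi/4 .
\]
Hence $\|\Pi_xC\|^2/d>1/2\ge1/p$, and (B) gives $CM_x=M_{x'}$. In every case there are at most $m$ good labels, so $\bar\epsilon\ge(k-m)/(100k)=\Delta/100$.

Now take $K=U/\sqrt d$ for a unitary $U$. If every label is good, we have just shown that $x\mapsto x'$ is the restriction of an element of $G_0$. This is the robust form of Theorem~1 stated in the main text.

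\emph{Proof of Eq.~\eqref{eq:sharp}.} We may assume $0<\Delta\le1/200$, which implies $k\ge200$. We may also assume $\bar\epsilon<\Delta$, since otherwise there is nothing to prove. The two smallest $\epsilon_x$ are then at most $k\bar\epsilon/(k-1)\le200\Delta/199<1/100$. By (A), some Clifford unitary $C$ satisfies
\[
\sin\angle(K,C)\le6.5\sqrt{200\Delta/199}\le7\sqrt\Delta .
\]
Decompose $K$ into a multiple of $C$ and a remainder orthogonal to $C$. By (B), at least $k-m$ labels satisfy $\|\Pi_xK\|\le p^{-1/2}+7\sqrt\Delta$. Summing their errors gives Eq.~\eqref{eq:sharp}. \hfill$\square$

\section*{V. Proof of Theorem 4}

The norm of a sum of rank-one projectors equals the norm of the Gram matrix of their vectors. Its row sums give the known bound $\lambda\le1+(k-1)/\sqrt d$~\cite{Designolle}. Equality holds if one can choose a vector from each basis so that all mutual overlaps equal $+1/\sqrt d$. We use $\ket0$ for $x=\infty$ and $\ket{\psi_{0,x}}$ otherwise. By Eq.~\eqref{eq:psi},
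\begin{equation}\label{eq:gauss}
\braket{0|\psi_{0,x}}=\frac1{\sqrt d},\qquad
\braket{\psi_{0,x}|\psi_{0,y}}=\frac1d\sum_j\omega^{\tr((y-x)j^2)}.
\end{equation}

\emph{(a)} Choose $\theta\in\F_d\setminus\{0\}$ with $\theta^r=-\theta$. Then $\theta^2\in\F_r$, and the trace from $\F_d$ to $\F_r$ vanishes on $\theta\F_r$. Let $S$ be any $k$-element subset of $\Lambda=\theta\F_r\cup\{\infty\}$.

For the entropy we use a subfield state, as in the tightness result of Ballester and Wehner for square dimensions~\cite{BW}. The set $L=\F_r\times\theta\F_r$ is a Lagrangian, and $|L\cap L_x|=r$ for every $x\in\Lambda$. By (F2), a vector of $M(L)$ gives a uniform distribution on $r$ outcomes in each of these bases. Hence $H(S)\le k\log r$. The Maassen--Uffink inequality~\cite{MU} says that the entropies for two unbiased bases sum to at least $\log d$. Averaging it over all pairs gives $H(S)\ge\frac k2\log d=k\log r$.

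For $\lambda$, write $y-x=\theta t$ with $t\in\F_r\setminus\{0\}$, and $j=j_1+\theta j_2$ with $j_1,j_2\in\F_r$. The trace of $\theta tj^2$ from $\F_d$ to $\F_r$ is $4t\theta^2j_1j_2$. The sum in Eq.~\eqref{eq:gauss} therefore equals $r$, and the overlap is $1/\sqrt d$. This proves Eq.~\eqref{eq:same}.

Fewer than $nr^3$ elements of $G$ map three given points of $S$ into $\Lambda$. By Theorem~1, each class thus contains fewer than $nr^3$ of the $\binom{r+1}{k}$ subsets of $\Lambda$, which gives the stated number of classes.

\emph{(b)} For a prime $d\equiv1\pmod4$, the Gauss sum in Eq.~\eqref{eq:gauss} equals $+\sqrt d$ when $y-x$ is a nonzero square. So $\{\infty,0,1,t\}$ has $\lambda=1+3/\sqrt d$ whenever $t$ and $t-1$ are nonzero squares. There are $(d-5)/4$ such $t$, since this is the number of common neighbors of two adjacent vertices in the Paley graph. By Theorem~1, equivalent quadruples have the same set of cross-ratios
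\[
\Big\{t,\ \frac1t,\ 1-t,\ \frac1{1-t},\ \frac t{t-1},\ \frac{t-1}t\Big\}.
\]
Each class therefore accounts for at most six values of $t$. \hfill$\square$

\emph{The two examples.} For $d=49$, the sets of cross-ratios are $\{2,4,6\}$ and $\{3,5\}$. They lie in $\F_7$, so field automorphisms fix them, and the quadruples are inequivalent. For $d=37$, the numbers $3=15^2$, $4=2^2$, $10=11^2$ and $11=14^2$ are squares. The set of cross-ratios for $t=11$ is $\{11,27\}$, which does not contain~$4$.

\end{document}
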